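\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SOS}{\mathrm{SOS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\sle}{\le_{\mathrm{sos}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Entropic SDP Rounding and Cubic Optimization below $\sqrt n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cubic form on the unit sphere or the hypercube can be maximized within a factor $O(\sqrt{n/k})$ in time $2^{O(k)}\mathrm{poly}(n)$ \cite{HKPT24}. For $k=n^\eps$, the exponent of this ratio tends to $1/2$ as $\eps\to0$. We give a new rounding scheme that lowers the exponent on three classes of instances, in time $\exp(\widetilde O(n^\eps))$ for every fixed $\eps>0$.

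On the sphere, the ratio is $n^{1/4+\eps}$ if an optimal slice of the tensor has a spectral gap of $n^{1/4}$, and $n^{1/2-\Omega(1)}$ if it has any polynomial gap. This solves tensor PCA with \emph{adversarial} noise down to the conjectured threshold for Gaussian noise. The ratio is $n^\eps$ if the optimum is a constant fraction of the spectral upper bound. On the hypercube, the ratio is $n^{7/16+\eps}$ for Max-3XOR instances with any constant advantage over a random assignment.

All three results follow from a multiplicative de Finetti theorem: a pseudo-distribution of degree $n^\eps$ that passes a test with constant probability can be rounded to a product state that passes it with probability $n^{-\eps}$. We do not improve the ratio for all cubic forms.
\end{abstract}

\section{Introduction}

We study \emph{cubic optimization}: given a tensor $T\in\R^{n\times n\times n}$, approximate the maximum $\OPT$ of
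\[
f(x,y,z)=\sum_{a,b,c}T_{abc}\,x_ay_bz_c
\]
over unit vectors or over $\{\pm1\}^n$. On the sphere this is the injective norm of $T$, which is closely related to tensor PCA and to the best separable state problem. On the hypercube it is the advantage over a random assignment in weighted Max-3XOR.

The known general algorithms choose one of the three vectors from a random or pseudorandom list, and then solve a quadratic problem in the other two. Khot and Naor \cite{KN08} obtained the ratio $O(\sqrt{n/\log n})$ on the hypercube in this way. Bhattiprolu et al.\ \cite{BGG17} proved that the degree-$k$ sum-of-squares (SoS) relaxation has gap $O(\sqrt{n/k})$ on the sphere. Hsieh, Kothari, Pesenti and Trevisan \cite{HKPT24} proved this bound on both domains, and achieved the same ratio in time $2^{O(k)}\mathrm{poly}(n)$. Jeronimo, Wu and Xu \cite{JWX26a} recently gave another proof for the sphere. Random tensors, on the other hand, only give gaps of about $n^{1/4}$ \cite{Gri01,Sch08,HKP17}.

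More is known for two related problems. Hopkins and Tiegel \cite{HT26} obtained polynomially better ratios for $2\to q$ norms. For the best separable state problem with perfect completeness, SoS degree about $\sqrt n$ gives a near-optimal solution \cite{BKS17}. This was sharpened and extended in \cite{JWX26a,JWX26b,AHR26}, and Anderson, Hopkins and Rajaraman \cite{AHR26} also study the gap problem ``$1$ versus $q/n$''. We are not aware of an earlier algorithm that achieves a fixed exponent below $1/2$, in time $2^{n^\eps}$ for every $\eps>0$, on any of the classes below.

\subsection{Our results}

Throughout, $\eps,\theta\in(0,1)$ are arbitrary constants and $n$ is sufficiently large. All algorithms are randomized, succeed with high probability, and run in time $\exp(\widetilde O(n^\eps))$. In this time, \cite{HKPT24} guarantees the ratio $n^{1/2-\eps/2}$ up to logarithmic factors.

Write $T_a$ for the matrix $(T_{abc})_{b,c}$, and let $T(x)=\sum_ax_aT_a$. If $x^*$ is part of an optimal solution on the sphere, then the largest singular value of $T(x^*)$ is $\OPT$. Our first result assumes that most of the other singular values of this one matrix are smaller.

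\begin{theorem}[Informal, see Theorem~\ref{thm:gap}]\label{thm:i1}
Suppose that all but $O(1)$ singular values of $T(x^*)$ are at most $n^{-\gamma}\,\OPT$. If $\gamma=1/4$, then $f$ can be maximized over the sphere within a factor $n^{1/4+\eps}$. For every $\gamma>0$, it can be maximized within a factor $n^{1/2-c+\eps}$, where $c>0$ depends only on $\gamma$.
\end{theorem}

\begin{corollary}[Tensor PCA with adversarial noise]\label{cor:pca}
Let $T=\lambda\,u\ot v\ot w+E$, where $u,v,w$ are unit vectors and $E$ is any tensor of injective norm at most $1$. If $\lambda\ge n^{1/4+\eps}$, then one can find a solution of value $(1-o(1))\lambda$.
\end{corollary}

The guarantee of \cite{HKPT24} gives this conclusion only for $\lambda$ above roughly $n^{1/2-\eps/2}$. The exponent $1/4$ is believed to be optimal even when $E$ is Gaussian; see \cite{HSS15,HKP17,KWB19} for SoS and low-degree lower bounds.

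\paragraph{Integrality gaps.}
The next two results concern the value $\SOS$ of the canonical relaxation of degree $n^\eps$. On the sphere, $\SOS$ is at most $U_{\min}$, the smallest operator norm of the three $n\times n^2$ flattenings of $T$. On the hypercube, it is at most $\|T\|_1=\sum|T_{abc}|$.

\begin{theorem}[See Theorem~\ref{thm:sphere}]\label{thm:i2}
On the sphere, every $T$ satisfies $\SOS\le\max\{n^{\eps}\,\OPT,\ \theta\,U_{\min}\}$.
\end{theorem}

\begin{theorem}[See Theorem~\ref{thm:cube}]\label{thm:i3}
On the hypercube, every $T$ satisfies $\SOS\le\max\{n^{7/16+\eps}\,\OPT,\ \theta\,\|T\|_1\}$.
\end{theorem}

Both bounds come with rounding algorithms. For example, suppose that a $\frac12+\theta$ fraction of the equations of a Max-3XOR instance can be satisfied. Then we satisfy a $\frac12+\Omega(n^{-7/16-\eps})$ fraction. Random 3XOR shows that $7/16$ cannot be replaced in Theorem~\ref{thm:i3} by a constant below $1/4$ \cite{Gri01,Sch08}.

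\paragraph{What remains open.}
The natural goal is the ratio $n^{1/4+o(1)}$ for every cubic form, in polynomial time. We fall short of it in two ways: our algorithms take subexponential time, and each improved ratio needs a hypothesis on the instance. For arbitrary $T$, the bound $O(\sqrt{n/k})$ is still the best we know.

\subsection{Technical overview}

\paragraph{Rounding by decorrelation.}
Let $\phi\in\R^N$ be a unit vector of polynomials. Its moment matrices $\rho_j=\pE(\phi\phi^\top)^{\ot j}$ are density matrices. We reweight the pseudo-distribution, in the sense of \cite{BKS17}, until the relative entropy between $\rho_\ell$ and $\rho_1^{\ot\ell}$ is a small multiple of $\log N$. A test that $\rho_\ell$ passes with constant probability is then passed by $\rho_1^{\ot\ell}$ with probability $N^{-\eps}$.

As in global correlation rounding \cite{BRS11,RT12} and the de Finetti theorems of Brand\~ao and Harrow \cite{BH13}, we repeatedly condition on a bounded observable of noticeable variance, with entropy as the potential. The new step shows that such an observable exists as long as the relative entropy is large. We build from $\rho_{j+1}$ a matrix-valued polynomial $\tau$, which plays the role of a fractional power of the covariance of one copy of $\phi$ given $j$ other copies. The Golden--Thompson inequality, applied to $j^2+j$ copies, shows that a rescaling of $\tau$ has a large $j$-th tensor moment. The operator Jensen inequality shows that its mean is small. Hence $\tau$ fluctuates, and a random signed sum of its entries is the observable we need.

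\paragraph{Finding a test.}
For Theorem~\ref{thm:i2}, the test is given by a flattening of $T$. For Theorem~\ref{thm:i1}, it is the top singular space of a long cycle of copies of $T$. For Theorem~\ref{thm:i3}, we restrict to the variables that share an equation with one fixed variable, and show that their pairwise products correlate with a space of small dimension. This last step is a form of dependent random choice, as in the proof of the Balog--Szemer\'edi--Gowers theorem \cite{Gow98}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:round} proves the rounding theorem. Section~\ref{sec:sphere} applies it to the sphere, and Section~\ref{sec:cube} applies it to the hypercube.

\section{Preliminaries}\label{sec:prelim}

For a matrix, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\tr}$ are the operator, Frobenius and trace norms. Logarithms are natural. As usual, we ignore numerical precision in SDPs and eigendecompositions. We work with trilinear forms. Decoupling \cite{KN08,HLZ10} transfers the results to cubic forms in a single vector (multilinear ones, on the hypercube) at the cost of a constant factor.

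\subsection{Sum-of-squares SDPs}

A degree-$k$ \emph{pseudo-distribution} $\mu$ is a linear functional $\pE_\mu$ on polynomials of degree at most $k$. It maps $1$ to $1$, is nonnegative on squares, and vanishes on multiples of the equations defining the domain. The domain is always a product of spheres or a hypercube. We write $\Var_\mu g=\pE_\mu g^2-(\pE_\mu g)^2$.

We write $g\sle g'$ if $g'-g$ is a sum of squares modulo the defining equations. Sums and products of polynomials that are nonnegative in this sense are again nonnegative. If $0\sle w$ and $\pE_\mu w>0$, the \emph{reweighting} of $\mu$ by $w$ is the functional $g\mapsto\pE_\mu[wg]/\pE_\mu w$. It is a pseudo-distribution, and its degree drops by the degree of the certificate for $w$.

\subsection{Basic rounding algorithms}

\begin{fact}[\cite{Nes98}]\label{f:nes}
Given $K\succeq0$ with diagonal entries at most $1$, one can efficiently sample $\bar x\in\{\pm1\}^n$ with $\E\,\bar x\bar x^\top\succeq\frac2\pi K$.
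\end{fact}

\begin{fact}[{\cite[Section 3.1]{HKPT24}}]\label{f:gro}
Given a matrix $A$ and a degree-$6$ pseudo-distribution on $y,z\in\{\pm1\}^n$, one can efficiently find $\bar y,\bar z\in\{\pm1\}^n$ with $\bar y^\top A\bar z\ge\Omega(1)\cdot(\pE(y^\top Az)^2)^{1/2}$.
\end{fact}

\subsection{Entropy and matrix inequalities}

A \emph{state} is a positive semidefinite matrix of trace $1$. Its entropy is $S(\rho)=-\tr\rho\log\rho$, and $D(\rho\|\omega)=\tr\rho(\log\rho-\log\omega)\ge0$ is the relative entropy. The following facts can be found in \cite{Wat18,Bha07,Hay17}.

\begin{fact}\label{f:ent}
\begin{enumerate}
\item[(a)] (Strong subadditivity.) If $\rho_j$ is the marginal of a permutation-invariant state on $j$ factors, then $j\mapsto S(\rho_j)$ is concave.
\item[(b)] (Mixtures and Pinsker's inequality.) If $\rho=p_+\rho^++p_-\rho^-$ is a mixture of two states, then
\[
\tfrac12\sum_\pm p_\pm\|\rho^\pm-\rho\|_{\tr}^2\le S(\rho)-\sum_\pm p_\pm S(\rho^\pm)\le\log2 .
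\]
\item[(c)] (Data processing.) If $0\preceq M\preceq I$ and $\tr M\rho\ge\theta$, then $\log\tr M\omega\ge-(D(\rho\|\omega)+\log2)/\theta$.
\item[(d)] (Gibbs' principle and Golden--Thompson.) If the supports of $X,Y\succeq0$ contain that of $\rho$, then $\log\tr XY\ge S(\rho)+\tr\rho\log X+\tr\rho\log Y$.
\item[(e)] (Pinching.) Let $\Pi_1,\dots,\Pi_v$ be the spectral projections of a symmetric matrix $\sigma$. The pinched state $\hat\rho=\sum_i\Pi_i\rho\Pi_i$ commutes with $\sigma$ and satisfies $\rho\preceq v\hat\rho$. Hence $\tr\rho\log\hat\rho\ge-S(\rho)-\log v$.
\item[(f)] (Monotonicity and Jensen.) Let $0<p\le1$. The functions $\log X$ and $X^p$ are operator monotone, and $\Phi(X^p)\preceq\Phi(X)^p$ for every unital positive linear map $\Phi$ and $X\succeq0$.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{Tro12}]\label{f:nck}
Let $R_i$ be $m\times m$ matrices with $\sum R_iR_i^\top\preceq\beta I$ and $\sum R_i^\top R_i\preceq\beta I$. For independent uniform signs $e_i$, we have $\Pr[\|\sum e_iR_i\|\ge s]\le2m\exp(-s^2/2\beta)$.
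\end{fact}

The \emph{envelope} of a state $\rho$ on $\R^m$ is the matrix $\sigma$ obtained from $\rho+I/m$ by rounding each eigenvalue up to a power of two. It commutes with $\rho$, has $O(\log m)$ distinct eigenvalues, and satisfies $\sigma\succeq\rho+I/m$ and $\tr\sigma\le4$. Since relative entropy is nonnegative,
\begin{equation}\label{eq:env}
-\tr\omega\log\sigma\ge S(\omega)-\log4\qquad\text{for every state }\omega .
\end{equation}

\section{Rounding SoS relaxations by decorrelation}\label{sec:round}

A \emph{unit feature} is a vector $\phi$ of $N$ polynomials of degree at most $2$ such that $\|\phi\|^2=1$ modulo the defining equations. For a pseudo-distribution $\mu$, put
\[
\rho_j=\rho_j(\mu)=\pE_\mu(\phi\phi^\top)^{\ot j},\qquad H_j=S(\rho_j),\qquad h_j=H_j/j .
\]
The $\rho_j$ are permutation-invariant states, and each is a marginal of the next. So $H_j$ is concave with $H_0=0$, and $\log N\ge h_1\ge h_2\ge\dots\ge0$.

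\begin{theorem}\label{thm:round}
Fix $\eps,\theta\in(0,1)$ and $\ell\ge2$, and let $N$ be sufficiently large. Let $\phi$ be a unit feature, let $\mu$ have degree at least $N^\eps$, and let $0\preceq M\preceq I$ satisfy $\tr M\rho_\ell(\mu)\ge\theta$. Then there is a reweighting $\mu'$ of $\mu$, of degree at least $N^\eps/2$, with
\[
\tr\big(M\,\rho_1(\mu')^{\ot\ell}\big)\ge N^{-\eps}.
\]
It can be found with high probability in time polynomial in $N$ and the size of $\mu$.
\end{theorem}

\subsection{A conditional density operator}

We first construct a substitute for the conditional density $\rho_{AB}/\rho_B$. It is a pinched version of the familiar operator $\rho_B^{-1/2}\rho_{AB}\rho_B^{-1/2}$.

\begin{lemma}\label{lem:Q}
Let $\rho$ be a state on $A\ot B$, with $\dim A=N$, $\dim B=m\ge3$, and marginals $\rho_A,\rho_B$. One can compute a symmetric matrix $Q$ on $A\ot B$ such that
\begin{enumerate}
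\item[(i)] $\tr_AQ\preceq2I$ and $I/N\preceq Q\preceq2N\cdot I$;
\item[(ii)] $\tr_B[Q(I\ot\rho_B)]\preceq\rho_A+I/N$;
\item[(iii)] $\tr\rho\log Q\ge S(\rho_B)-S(\rho)-O(\log\log m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the envelope of $\rho_B$, and let $\hat\rho$ be the pinching of $\rho$ by $I\ot\sigma$. It has the same two marginals as $\rho$. Set $Q_0=(I\ot\sigma^{-1})\hat\rho\succeq0$ and $Q=Q_0+I/N$.

We have $\tr_AQ_0=\sigma^{-1}\rho_B\preceq I$. The norm of a positive semidefinite block matrix is at most the sum of the norms of its diagonal blocks, so $\|Q\|\le N\|\tr_AQ\|$. This proves (i). Part (ii) follows from $\tr_B[Q_0(I\ot\rho_B)]\preceq\tr_B[Q_0(I\ot\sigma)]=\rho_A$. Finally,
\[
\tr\rho\log Q\ge\tr\rho\log Q_0=\tr\rho\log\hat\rho-\tr\rho_B\log\sigma ,
\]
so (iii) follows from Fact~\ref{f:ent}(e) and \eqref{eq:env}.
\end{proof}

\subsection{Finding an observable of noticeable variance}

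The next lemma is the main step. Its implied constants depend only on $j$.

\begin{lemma}\label{lem:key}
Fix $j\ge2$ and $0<\kappa\le1/2$. Let $N$ be large, let $t=\lceil N^{4\kappa}\rceil$, and let $\mu$ have degree at least $C_jt$ for a large enough constant $C_j$. Write $b=\phi^{\ot j}$. Then either
\begin{equation}\label{eq:flat}
\kappa\,(h_1-h_j)\le2\,(h_j-h_{2j^2})+O(\log\log N),
\end{equation}
or one can efficiently find a symmetric matrix $F$ with $\|F\|\le1$ and $\Var_\mu(b^\top Fb)\ge\Omega(1/(t\log^2N))$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:Q} to $\rho_{j+1}$, where $A$ is one factor and $B$ consists of the other $j$. Let $R=Q^{1/2+\kappa}$. View $R$ as an $N\times N$ array of blocks $R_{aa'}$ acting on $B$, so that $R_{a'a}=R_{aa'}^\top$. By Lemma~\ref{lem:Q}(i), $R^2\preceq(2N)^{2\kappa}Q$, and therefore
\begin{equation}\label{eq:beta}
\sum_{a,a'}R_{aa'}R_{aa'}^\top=\sum_{a,a'}R_{aa'}^\top R_{aa'}=\tr_AR^2\preceq\beta I,\qquad\beta=4N^{2\kappa}.
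\end{equation}
Define a symmetric matrix of polynomials $\tau$, its mean, and its normalized squared deviation:
\[
\tau_{aa'}=b^\top R_{aa'}b,\qquad\bar\tau=\pE_\mu\tau,\qquad u=\frac{\|\tau-\bar\tau\|_F^2}{4\beta}.
\]
By Cauchy--Schwarz and \eqref{eq:beta}, $\|\tau\|_F^2\sle\sum\|R_{aa'}b\|^2\sle\beta$. Hence also $\|\bar\tau\|_F^2\le\beta$, and $0\sle u\sle1$.

\paragraph{Case 1: $\pE_\mu u>1/(t\log N)$.}
Let $F_0=\sum e_{aa'}R_{aa'}$ with independent uniform signs. Then $\Var_\mu(b^\top F_0b)$ is a positive semidefinite quadratic form in the signs, with mean $4\beta\,\pE_\mu u$. The second moment of such a form is at most three times its squared mean. By Paley--Zygmund, it is at least half its mean with probability at least $1/12$. By Fact~\ref{f:nck}, $\|F_0\|^2=O(\beta\log N)$ with probability at least $0.99$. When both events occur, $F=(F_0+F_0^\top)/(2\|F_0\|)$ is as required. Both events can be checked, so we resample until they occur.

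\paragraph{Case 2: $\pE_\mu u\le1/(t\log N)$.}
We prove \eqref{eq:flat} in three steps.

\emph{Removing the tail of $u$.} Let $w=(1-u)^t$, and let $\mu'$ be the reweighting of $\mu$ by $w$. Primes denote quantities computed from $\mu'$. Since $0\sle1-w\sle tu$, the number $\zeta=\pE_\mu w$ is at least $1-1/\log N$. Moreover, for $m\le2j^2$, the state $\rho_m$ is a mixture of $\rho_m'$, with weight $\zeta$, and another state. By Fact~\ref{f:ent}(b) and $\|\log Q\|\le\log(2N)$,
\begin{equation}\label{eq:cont}
H_m'=H_m\pm O(1),\qquad\tr\rho_{j+1}'\log Q=\tr\rho_{j+1}\log Q\pm O(1).
\end{equation}
Expanding $1=(u+(1-u))^{t+i}$ gives $\binom{t+i}{i}wu^i\sle1$. Hence
\begin{equation}\label{eq:tail}
\pE_{\mu'}(tu)^i\le i!/\zeta=O(1)\qquad(0\le i\le j).
\end{equation}

\emph{An upper bound on a moment of $\tau$.} Let $\sigma$ be the envelope of $\rho_1$, and put $\tilde\tau=\sigma^{-\kappa/2}\tau\sigma^{-\kappa/2}$. The map $\Phi(X)=\tr_B[X(I\ot\rho_j)]$ is unital and positive. By Fact~\ref{f:ent}(f) and Lemma~\ref{lem:Q}(ii),
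\[
0\preceq\bar\tau=\Phi(Q^{1/2+\kappa})\preceq\Phi(Q)^{1/2+\kappa}\preceq\sigma^{1/2+\kappa}.
\]
So $\|\sigma^{-\kappa/2}\bar\tau\sigma^{-\kappa/2}\|_F^2\le\tr\sigma\le4$. Since $\sigma\succeq I/N$, it follows that
\[
\|\tilde\tau\|_F^2\sle8+2N^{2\kappa}\|\tau-\bar\tau\|_F^2\sle8+32\,tu .
\]
Let $\hat\rho$ be the pinching of $\rho_j'$ by $\sigma^{\ot j}$, and let $\xi=\hat\rho^{1/2}(\sigma^{\ot j})^{-\kappa}$. The two factors commute, and $\|\hat\rho^{1/2}\|_F=1$. By Cauchy--Schwarz and \eqref{eq:tail},
\begin{equation}\label{eq:upper}
Z:=\pE_{\mu'}\ip{\xi,\tau^{\ot j}}=\pE_{\mu'}\ip{\hat\rho^{1/2},\tilde\tau^{\ot j}}\le\big(\pE_{\mu'}\|\tilde\tau\|_F^{2j}\big)^{1/2}=O(1).
\end{equation}

\emph{A lower bound on the same moment.} Split $j+j^2$ copies of $\R^N$ into single factors $A_1,\dots,A_j$ and groups $B_1,\dots,B_j$ of $j$ factors each. By the definition of $\tau$,
\[
Z=\tr\big[(\xi\ot\rho'_{j^2})\,R^{\ot j}\big],
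\]
where $\xi$ acts on $A_1\cdots A_j$, the state $\rho'_{j^2}$ acts on $B_1\cdots B_j$, and the $i$-th copy of $R$ acts on $A_iB_i$. Apply Fact~\ref{f:ent}(d) with the state $\rho'_{j^2+j}$. The support condition holds because a state is supported in the tensor product of the supports of its marginals. We get
\[
\log Z\ge H'_{j^2+j}-H'_{j^2}+\tr\rho_j'\log\xi+j(\tfrac12+\kappa)\tr\rho'_{j+1}\log Q .
\]
We now bound the terms, using \eqref{eq:cont} to remove the primes.
\begin{itemize}
\item By concavity, $(H_{j^2+j}-H_{j^2})/j\ge(H_{2j^2}-H_{j^2})/j^2=2h_{2j^2}-h_{j^2}\ge2h_{2j^2}-h_j$.
\item The matrix $\sigma^{\ot j}$ has $O(\log N)$ distinct eigenvalues. By Fact~\ref{f:ent}(e) and \eqref{eq:env},
\[
\tr\rho_j'\log\xi\ge-\tfrac j2h_j+\kappa jh_1-O(\log\log N).
\]
\item By Lemma~\ref{lem:Q}(iii) and $H_{j+1}-H_j\le h_j$, we have $\tr\rho'_{j+1}\log Q\ge-h_j-O(\log\log N)$.
\end{itemize}
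Adding these bounds gives
\[
\frac{\log Z}j\ge\kappa(h_1-h_j)-2(h_j-h_{2j^2})-O(\log\log N).
\]
Together with \eqref{eq:upper}, this is \eqref{eq:flat}. All SoS certificates used have degree $O(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:round}}

Let $\kappa=\eps/10$ and $J=\lceil10\ell/(\kappa\theta\eps)\rceil$. Define $j_0=\ell$, $j_{i+1}=2j_i^2$ and $L=j_J$. These are constants. We use the potential
\[
\Psi(\mu)=H_L-\Lambda\tr M\rho_\ell,\qquad\Lambda=\frac{2L\log N}\theta .
\]
Always $\Psi\ge-\Lambda$, and initially $\Psi\le-\Lambda\theta/2$. As long as $\Psi$ does not increase, we have $\tr M\rho_\ell\ge\theta/2$. The algorithm repeats the following steps.
\begin{enumerate}
\item Choose $j\in\{j_0,\dots,j_{J-1}\}$ with $h_j-h_{2j^2}\le(\log N)/J$. Such a $j$ exists because these differences sum to at most $\log N$.
\item If \eqref{eq:flat} holds, output the current pseudo-distribution.
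\item Otherwise take $F$ from Lemma~\ref{lem:key}, and let $g=b^\top Fb$. Let $\mu_\pm$ be the reweightings by the sums of squares $b^\top(I\pm F)b/2$, which equal $(1\pm g)/2$ on the domain. Continue with the one that has the smaller potential.
\end{enumerate}

In step 3, $\mu$ is the mixture of $\mu_\pm$ with weights $(1\pm\pE_\mu g)/2$. These weights are positive because $g^2\sle1$ and $\Var_\mu g>0$. Also
\[
\|\rho_L(\mu_\pm)-\rho_L(\mu)\|_{\tr}\ge|\pE_{\mu_\pm}g-\pE_\mu g|=\frac{\Var_\mu g}{1\pm\pE_\mu g}\ge\frac{\Var_\mu g}2 .
\]
The term $\tr M\rho_\ell$ is linear in $\mu$. So by Fact~\ref{f:ent}(b), step 3 lowers $\Psi$ by $\Omega(1/(t^2\log^4N))$. There are therefore $O(t^2\log^5N)=o(N^\eps)$ rounds. Each lowers the degree by a constant, so the degree stays above $N^\eps/2$, which is enough for Lemma~\ref{lem:key}.

When the algorithm stops, \eqref{eq:flat} and $j\ge\ell$ give
\[
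D(\rho_\ell\|\rho_1^{\ot\ell})=\ell(h_1-h_\ell)\le\ell(h_1-h_j)\le\frac{\theta\eps}5\log N+O(\log\log N).
\]
By Fact~\ref{f:ent}(c), $\log\tr M\rho_1^{\ot\ell}\ge-\frac25\eps\log N-O(\log\log N)\ge-\eps\log N$. \qed

\section{Optimization over the unit sphere}\label{sec:sphere}

\subsection{The canonical SoS relaxation}

\begin{theorem}\label{thm:sphere}
Given a pseudo-distribution of degree $n^\eps$ on unit vectors $x,y,z$ with $\pE f\ge\theta U_{\min}>0$, one can find unit vectors with $f(\bar x,\bar y,\bar z)\ge n^{-\eps}U_{\min}$.
\end{theorem}

\begin{proof}
By symmetry, assume that the flattening $\mathbf T:\R^n\ot\R^n\to\R^n$ defined by $f=\ip{x,\mathbf T(y\ot z)}$ has norm $U_{\min}$. Let $M_0=\mathbf T^\top\mathbf T/U_{\min}^2$. By Cauchy--Schwarz, $\pE\,(y\ot z)^\top M_0(y\ot z)\ge\theta^2$.

Take $\phi=y\ot z$, $N=n^2$ and $\ell=2$. Let $M$ act as $M_0$ on the $y$-factor of the first copy and the $z$-factor of the second, and as the identity on the other two factors. Theorem~\ref{thm:round}, with parameters $\eps/2$ and $\theta^2$, gives $\mu'$ such that
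\[
\tr\big[M_0\,(\pE_{\mu'}yy^\top\ot\pE_{\mu'}zz^\top)\big]\ge n^{-\eps}.
\]
Both second moment matrices are states. So they have unit eigenvectors $\bar y,\bar z$ with $\|\mathbf T(\bar y\ot\bar z)\|\ge n^{-\eps/2}U_{\min}$. Take $\bar x$ parallel to $\mathbf T(\bar y\ot\bar z)$.
\end{proof}

The proof works for any $0\preceq M_0\preceq I$. Thus degree $n^\eps$ also distinguishes value at least $\theta$ from value below $n^{-\eps}$ in the real best separable state problem.

\subsection{Tensors with a spectral gap at the optimum}

The next theorem allows $\OPT$ to be polynomially smaller than the norms of the flattenings. Write $v_+=\max(v,0)$.

\begin{theorem}\label{thm:gap}
Fix an odd integer $s\ge1$ and a constant $r\ge1$, and let $\delta=1/(2s+2)$. Suppose that for some optimal solution $(x^*,y^*,z^*)$, the singular values $\sigma_1\ge\sigma_2\ge\cdots$ of $T(x^*)/\OPT$ satisfy
\begin{equation}\label{eq:gap}
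\sum_i(\sigma_i^s-n^{-\delta})_+\le r .
\end{equation}
Then in time $\exp(\widetilde O(n^\eps))$ one can find unit vectors with $f(\bar x,\bar y,\bar z)\ge n^{-1/2+\delta-\eps}\,\OPT$.
\end{theorem}

If $\sigma_{r+1}\le n^{-\gamma}$ for an integer $r$, then \eqref{eq:gap} holds as soon as $2s(s+1)\gamma\ge1$. This gives Theorem~\ref{thm:i1}, with $s=1$ when $\gamma=1/4$. For suitable $s$ and $r$, condition \eqref{eq:gap} also follows from any power-law decay $\sigma_i=O(i^{-\gamma})$.

\begin{proof}
For the analysis, scale $T$ so that $\OPT=1$. Let $\ell=\lceil2/\eps\rceil$, and let $U$ be the \emph{largest} norm of the three flattenings. Contracting $T$ with the top singular vector of that flattening gives an $n\times n$ matrix of Frobenius norm $U$, and hence a solution of value at least $U/\sqrt n$. The algorithm always computes this solution. We may therefore assume that $U\le n^{\delta-1/\ell}$.

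We have $\sum_aT_aT_a^\top\preceq U^2I$ and $\sum_aT_a^\top T_a\preceq U^2I$. So for every matrix $Y$ with $n$ columns,
\begin{equation}\label{eq:peel}
\sum_a\|YT_a\|_F^2\le U^2\|Y\|_F^2,\qquad\sum_a\|YT_a^\top\|_F^2\le U^2\|Y\|_F^2 .
\end{equation}

\paragraph{The test.}
Let $m=(s+1)\ell$, which is even, and consider the $m$-linear form
\[
(v_1,\dots,v_m)\mapsto\tr\big(T(v_1)T(v_2)^\top T(v_3)\cdots T(v_m)^\top\big).
\]
Flatten it into an $n^\ell\times n^{s\ell}$ matrix $W$ whose rows correspond to the arguments in positions congruent to $1$ modulo $s+1$. Let $M$ project onto the left singular vectors of $W$ with singular value greater than $1/2$. We claim that $(x^*)^{\ot\ell}$ passes $M$ with constant probability.

Let $w=W(x^*)^{\ot s\ell}$. Its entries are
\[
w_{a_1\dots a_\ell}=\tr(T_{a_1}X\,T_{a_2}X\cdots T_{a_\ell}X),\qquad X=T(x^*)^\top\big(T(x^*)T(x^*)^\top\big)^{(s-1)/2}.
\]
Also $\ip{w,(x^*)^{\ot\ell}}=\sum_i\sigma_i^m\ge1$. The singular values of $X$ are $\sigma_i^s$. By \eqref{eq:gap}, we can write $X=A+B$ with $\|A\|_{\tr}\le r$ and $\|B\|\le n^{-\delta}$. Note that $U\|B\|\le n^{-1/\ell}$. Expand $w$ into $2^\ell$ terms accordingly.

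For the term that contains only $B$, use $(\tr Y)^2\le n\|Y\|_F^2$, then \eqref{eq:peel} repeatedly, and finally $\|I\|_F^2=n$. This bounds its norm by $n(U\|B\|)^\ell\le1$.

In a term with $i\ge1$ copies of $A$, replace each copy by its singular value decomposition. This cuts the cycle into $i$ paths. The term becomes a linear combination, with total absolute coefficient at most $r^i$, of tensor products of arrays of the form
\[
\big(y^\top T_{a_1}B\,T_{a_2}\cdots B\,T_{a_k}z\big)_{a_1,\dots,a_k},\qquad\|y\|=\|z\|=1 .
\]
Since $\OPT=1$, we have $\sum_a(v^\top T_az)^2\le\|v\|^2$ for every $v$. Sum over $a_k$ using this bound, and over the other indices using \eqref{eq:peel}. Each array then has norm at most $(U\|B\|)^{k-1}\le1$.

Adding all the terms, $\|w\|\le(1+r)^\ell$. By the definition of $M$, $\|(I-M)w\|\le1/2$. Therefore $\ip{w,M(x^*)^{\ot\ell}}\ge1/2$, and
\[
\|M(x^*)^{\ot\ell}\|^2\ge\theta_0:=\tfrac14(1+r)^{-2\ell}.
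\]

\paragraph{The rounding algorithm.}
Solve the degree-$n^\eps$ relaxation of $\max_{\|x\|=1}\|Mx^{\ot\ell}\|^2$. Its value is at least $\theta_0$. Apply Theorem~\ref{thm:round} with $\phi=x$. Among the eigenvectors of $\pE_{\mu'}xx^\top$, choose the $\bar x$ that maximizes $\|T(\bar x)\|$, and let $\bar y,\bar z$ be top singular vectors of $T(\bar x)$. The algorithm does not know $\OPT$, and hence does not know the rank of $M$. It tries all $n^\ell$ possible ranks and keeps the best solution.

\paragraph{Approximation factor.}
By Theorem~\ref{thm:round}, some eigenvectors $u_1,\dots,u_\ell$ satisfy $\|M(u_1\ot\dots\ot u_\ell)\|^2\ge n^{-\eps}$. By the definition of $M$, it follows that $\|W^\top(u_1\ot\dots\ot u_\ell)\|\ge\frac12n^{-\eps/2}\ge1/n$. On the other hand, $(\tr Y)^2\le n\|Y\|_F^2$ and \eqref{eq:peel} give
\[
\|W^\top(u_1\ot\dots\ot u_\ell)\|\le n\,U^{s\ell}\prod_{i=1}^\ell\|T(u_i)\| .
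\]
Hence $\|T(\bar x)\|\ge n^{-2/\ell}U^{-s}\ge n^{-s\delta-\eps}$. Since $s\delta=1/2-\delta$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pca}]
For every unit vector $x$, the matrix $T(x)$ is within operator norm $1$ of $\lambda\ip{x,u}vw^\top$. Also $\OPT\ge\lambda-1\ge n^{1/4}$. So \eqref{eq:gap} holds with $s=r=1$. Theorem~\ref{thm:gap}, with parameter $\eps/2$, gives $\bar x$ with $\|T(\bar x)\|\ge n^{\eps/2}/2$. Thus $\lambda|\ip{\bar x,u}|\to\infty$, and the top singular vectors $\bar y,\bar z$ of $T(\bar x)$ satisfy $|\ip{\bar y,v}\ip{\bar z,w}|=1-o(1)$. Optimizing $x$ for these $\bar y,\bar z$ gives value $(1-o(1))\lambda$.
\end{proof}

\section{Optimization over the hypercube}\label{sec:cube}

\begin{theorem}\label{thm:cube}
Let $\|T\|_1=1$. Given a pseudo-distribution $\mu$ of degree $n^\eps$ on $x,y,z\in\{\pm1\}^n$ with $\pE_\mu f\ge\theta$, one can find $\bar x,\bar y,\bar z\in\{\pm1\}^n$ with $f(\bar x,\bar y,\bar z)\ge n^{-7/16-\eps}$.
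\end{theorem}

\paragraph{Notation.}
Let $p(a,b,c)=|T_{abc}|$, a probability distribution, and let $s_{abc}$ be the sign of $T_{abc}$. Write $\E_a$ for the average over the marginal $p(a)$. Define
\[
q_a=\E_p[s_{abc}\,y_bz_c\mid a],\qquad\text{so that}\qquad f=\E_a\,x_aq_a .
\]
On polynomials of low degree we use the inner product $\ip{g,g'}_\mu=\pE_\mu gg'$, taken modulo its kernel. We have $q_a^2\sle1$, and $\E_a\|q_a\|_\mu^2\ge\theta^2$ by Cauchy--Schwarz.

Set $\Delta=n^{1/8}$. For each $a$, define an operator $A_a:L_2(p(c|a))\to L_2(p(b|a))$ by
\[
(A_az)_b=\E_p[s_{abc}\,z_c\mid a,b].
\]
The vectors $y$ and $z$ have norm $1$ in these spaces, and $q_a=\ip{y,A_az}$. Both $A_a$ and its adjoint $A_a^*$ are contractions in $L_2$ and in $L_\infty$. Call $b$ \emph{heavy} for $a$ if $p(b|a)>\Delta/n$, and similarly for $c$. Let $P_a$ and $P_a'$ be the coordinate projections onto the heavy $b$ and the heavy $c$. Put
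\[
\eta_a^2=\pE_\mu\big(\|P_aA_az\|^2+\|P_a'A_a^*y\|^2\big).
\]

\subsection{Removing the heavy pairs}

If the heavy pairs matter, then choosing one vector at random, as in \cite{KN08}, is already enough.

\begin{lemma}\label{lem:heavy}
One can efficiently sample a solution of expected value $\Omega(\sqrt{\Delta/n}\cdot\E_a\eta_a^2)$.
\end{lemma}

\begin{proof}
By symmetry, assume that the first term of $\eta_a^2$ contributes at least half of $\E_a\eta_a^2$. Sample $\bar z$ using Fact~\ref{f:nes} with $K=\pE_\mu zz^\top$. Sample $\bar y$ uniformly, and then choose $\bar x$ optimally. By Khintchine's inequality, the expected value given $\bar z$ is at least
\[
\frac1{\sqrt2}\,\E_a\Big(\sum_bp(b|a)^2(A_a\bar z)_b^2\Big)^{1/2}\ge\sqrt{\frac\Delta{2n}}\ \E_a\|P_aA_a\bar z\|\ge\sqrt{\frac\Delta{2n}}\ \E_a\|P_aA_a\bar z\|^2 .
\]
The last expression is a positive semidefinite quadratic form in $\bar z$, so Fact~\ref{f:nes} gives the claim.
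\end{proof}

Otherwise we can rewrite $q_a$ without heavy pairs. Deleting them does not suffice, because the deleted terms may cancel against each other. We use an approximate Schur complement.

\begin{lemma}\label{lem:schur}
For every $a$ and every integer $m\ge1$, there is a polynomial $\tilde q_a=\sum_{b,c}\beta_{abc}y_bz_c$ such that $\|q_a-\tilde q_a\|_\mu\le4m\eta_a+m^{-1/2}$ and
\[
\sum_{b,c}|\beta_{abc}|\le2^m,\qquad\max_b\sum_c|\beta_{abc}|\le\frac{2^m\Delta}n,\qquad\max_c\sum_b|\beta_{abc}|\le\frac{2^m\Delta}n .
\]
\end{lemma}

\begin{proof}
We drop the subscript $a$ and write $\bar P=I-P$ and $\bar P'=I-P'$. Define
\[
H=PAP',\qquad G=\sum_{i=0}^{m-1}(I-H^*H)^iH^*,\qquad B=\bar P(A-AP'GPA)\bar P',\qquad\tilde q=\ip{y,Bz}.
\]
Both $B$ and $B^*$ have norm at most $1+\sum_{i<m}2^i=2^m$ in $L_\infty$. Hence $\sum_c|\beta_{abc}|\le2^mp(b|a)$ and $\sum_b|\beta_{abc}|\le2^mp(c|a)$. These sums vanish for heavy $b$ and heavy $c$, respectively. This gives the three bounds on the coefficients.

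Let $e=PAz$ and $e'=P'A^*y$. Since $A=\bar PA\bar P'+PA+AP'-H$,
\[
q=\ip{y,\bar PA\bar P'z}+\ip{y,e}+\ip{e',z}-\ip{y,Hz}.
\]
The two middle terms have $\mu$-norm at most $\eta$ each. Next, $H-HGH=H(I-H^*H)^m$ has operator norm at most $\max_{0\le v\le1}v(1-v^2)^m\le m^{-1/2}$. Finally, $Hz=e-PA\bar P'z$ and $H^*y=e'-P'A^*\bar Py$, so
\[
\ip{y,HGHz}=\ip{y,\bar PAP'GPA\bar P'z}+\ip{H^*y,Ge}-\ip{e',GPA\bar P'z}.
\]
Since $\|G\|\le m$, the last two terms have $\mu$-norm at most $m\eta$ each. Adding the errors proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cube}}

Constants in this proof depend only on $\theta$. Let $m=\lceil16/\theta^4\rceil$. If $\E_a\eta_a^2\ge(\theta^2/16m)^2$, then Lemma~\ref{lem:heavy} gives expected value $\Omega(n^{-7/16})$. Values are at most $1$, so polynomially many samples find a solution of this order. From now on assume the opposite. Then Lemma~\ref{lem:schur} gives
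\[
\sum_{a,b,c}p(a)\beta_{abc}\,\pE_\mu[q_ay_bz_c]=\E_a\ip{q_a,\tilde q_a}_\mu\ge\theta^2/2 .
\]
Give the triple $(a,b,c)$ the weight $p(a)|\beta_{abc}|$. Discard every $b$ whose triples have total weight below $\theta^2/4n$. This changes the sum by at most $\theta^2/4$. The remaining total weight lies in $[\theta^2/4,2^m]$. Normalize it to a distribution $\nu$, and let $s'_{abc}$ be the sign of $\beta_{abc}$. There are constants $\gamma,C>0$ such that
\begin{equation}\label{eq:nu}
\E_\nu\,\pE_\mu[s'_{abc}\,q_ay_bz_c]\ge\gamma,\qquad\nu(a|b)\le C\Delta\,p(a),\qquad\nu(a,c)\le C\Delta\,p(a)/n .
\end{equation}

\paragraph{A small subspace.}
Sample $b\sim\nu$, and then sample $(a,c)$ and $(a',c')$ independently from $\nu(\cdot|b)$. Define
\[
v_{aa'}=\E[s'_{abc}\,s'_{a'bc'}\,z_cz_{c'}\mid a,a'].
\]
Both $v_{aa'}$ and $q_aq_{a'}$ have $\mu$-norm at most $1$. By Cauchy--Schwarz and \eqref{eq:nu},
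\begin{equation}\label{eq:pairs}
\E\ip{q_aq_{a'},v_{aa'}}_\mu=\E_b\,\pE_\mu\big(\E_\nu[s'_{abc}\,q_az_c\mid b]\big)^2\ge\gamma^2 .
\end{equation}
Call $(a,a')$ \emph{typical} if $\Pr[a,a']\ge\frac{\gamma^2}4p(a)p(a')$. The pair fails to be typical with probability at most $\gamma^2/4$. By \eqref{eq:nu},
\[
\Pr[a,a',c]=\sum_b\nu(a,b,c)\,\nu(a'|b)\le C^2\Delta^2p(a)p(a')/n .
\]
So for a typical pair, the coefficient vector of $v_{aa'}$ in $\R^{n^2}$ has squared length at most $\max_c\Pr[c\mid a,a']=O(\Delta^2/n)$.

Consider the linear map that sends the basis vector $(c,c')$ of $\R^{n^2}$ to the polynomial $z_cz_{c'}$. Its squared Frobenius norm with respect to $\|\cdot\|_\mu$ is $n^2$. Let $\Pi$ project onto its top $k$ left singular vectors. The remaining singular values are at most $n/\sqrt k$. Hence for a suitable $k=O(n\Delta^2)$, every typical pair satisfies $\|(I-\Pi)v_{aa'}\|_\mu\le\gamma^2/4$. For every pair,
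\[
\ip{q_aq_{a'},v_{aa'}}_\mu\le\|\Pi(q_aq_{a'})\|_\mu+\|(I-\Pi)v_{aa'}\|_\mu .
\]
So \eqref{eq:pairs} gives $\E\|\Pi(q_aq_{a'})\|_\mu\ge\gamma^2/2$. We can therefore fix $b_0$ such that
\begin{equation}\label{eq:b0}
\E\big[\|\Pi(q_aq_{a'})\|_\mu^2\ \big|\ b=b_0\big]\ge\gamma^4/4 .
\end{equation}

\paragraph{The test.}
Define vectors of polynomials $\psi$ and $\phi$, of lengths $n$ and $n^3$, by
\[
\psi_a=\sqrt{\nu(a|b_0)}\,q_a,\qquad\phi_{abc}=\sqrt{\nu(a|b_0)\,p(b,c|a)}\;s_{abc}\,y_bz_c .
\]
Then $\phi$ is a unit feature, and $\psi=V\phi$ for a matrix $V$ with $\|V\|\le1$. The matrix $\pE_\mu(\psi\psi^\top)^{\ot2}$ is the Gram matrix of the polynomials $\psi_a\psi_{a'}$. By \eqref{eq:b0}, its $k$ largest eigenvalues sum to at least $\gamma^4/4$. Let $M_0$ project onto the corresponding eigenvectors.

Apply Theorem~\ref{thm:round} to $\phi$ and $M=(V^\top)^{\ot2}M_0V^{\ot2}$, with parameters $\eps/3$ and $\gamma^4/4$. Let $\mu'$ be the result, and put $\Sigma=\pE_{\mu'}\psi\psi^\top$ and $K_{aa'}=\pE_{\mu'}q_aq_{a'}$. Using \eqref{eq:nu} in the last step,
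\[
n^{-\eps}\le\tr M_0\Sigma^{\ot2}\le\sqrt k\,\|\Sigma\|_F^2\le\sqrt k\,C^2\Delta^2\sum_{a,a'}p(a)p(a')K_{aa'}^2 .
\]
Since $\sqrt k\,\Delta^2=O(\sqrt n\,\Delta^3)=O(n^{7/8})$, the last sum is $\Omega(n^{-7/8-\eps})$.

\paragraph{The rounding algorithm.}
The matrix $K$ is positive semidefinite with diagonal entries at most $1$. Sample $\bar x$ from it using Fact~\ref{f:nes}. Then
\[
\E_{\bar x}\,\pE_{\mu'}f(\bar x,y,z)^2=\sum_{a,a'}p(a)p(a')K_{aa'}\,\E[\bar x_a\bar x_{a'}]\ge\frac2\pi\sum_{a,a'}p(a)p(a')K_{aa'}^2 .
\]
The quantity being averaged lies in $[0,1]$. So polynomially many samples give an $\bar x$ with $\pE_{\mu'}f(\bar x,y,z)^2=\Omega(n^{-7/8-\eps})$. Fact~\ref{f:gro} now gives $\bar y,\bar z$ with $f(\bar x,\bar y,\bar z)=\Omega(n^{-7/16-\eps/2})$, which proves the theorem for large $n$. \qed

\end{document}
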